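\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathcal I}
\newcommand{\PPP}{\mathrm P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Series expansions for Maass forms from the Poisson kernel on the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonanno and Isola expanded the even Maass cusp forms and the Eisenstein series of $\mathrm{PSL}(2,\Z)$ in Legendre functions along the imaginary axis. Their proof uses period functions, the Farey transfer operators and a regularized Hankel transform. We give a short proof by real-variable calculus. Each form is the value of an explicit functional on $C^2[0,1]$ at a symmetrized Poisson kernel, and the expansion comes from the Taylor series of the kernel. The same functionals give their formulas for the Fourier coefficients and their power series expansions, including the convergence of a series for cusp forms which they obtained only formally.
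\end{abstract}

\section{Introduction}

A Maass form for $\mathrm{PSL}(2,\Z)$ is an invariant eigenfunction, of moderate growth, of the Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$ on the upper half-plane. We write its eigenvalue as $q(1-q)$. Two kinds of forms will concern us. The even cusp forms are those with a Fourier expansion
\begin{equation}\label{fourier}
u(x+iy)=y^{\frac12}\sum_{n\ge1}c_{n,q}\,K_{q-\frac12}(2\pi ny)\cos(2\pi nx).
\end{equation}
The non-holomorphic Eisenstein series is the meromorphic continuation in $q$ of
\begin{equation}\label{eis}
E(z,q)=\frac12\sum_{(m,j)\in\Z^2\setminus\{0\}}\frac{y^q}{|mz+j|^{2q}},\qquad z=x+iy,\quad \Re(q)>1.
\end{equation}
On the imaginary axis both are invariant under $y\mapsto1/y$, a symmetry which cannot be seen in the terms of \eqref{fourier}. Bonanno and Isola \cite{BI} found expansions in which every term has this symmetry. These are built from the functions
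\[
\Psi_n(y):=\frac{y^{\frac12}\,\PPP^{-q+\frac12}_{n+q-\frac12}\Big(\frac1{\sqrt{1+y^2}}\Big)+y^{n+q}\,\PPP^{-q+\frac12}_{n+q-\frac12}\Big(\frac y{\sqrt{1+y^2}}\Big)}{(1+y^2)^{\frac n2+\frac q2+\frac14}},\qquad n\ge0,
\]
where $\PPP^\mu_\nu$ is the Legendre function on $(-1,1)$. Our purpose is to give an elementary proof of their main result. This is done in Section \ref{sec-axis}, and the proof also gives a polynomial bound for the coefficients.

\begin{thma}
(i) Let $u$ be an even Maass cusp form with eigenvalue $q(1-q)$. There are numbers $a_{n,q}=O(n^{2\Re(q)})$, with $a_{0,q}=a_{1,q}=0$, such that
\[
u(iy)=\sum_{n=0}^\infty(-1)^n a_{n,q}\,\Psi_n(y).
\]
In particular $\limsup_n|a_{n,q}|^{1/n}\le1$.

\smallskip\noindent
(ii) Let $B_\ell$ be the Bernoulli numbers, with $B_1=-\frac12$, and put
\[
b_{n,q}:=(-1)^n\frac{\Gamma(n+2q)}{(n+1)!\,\Gamma(2q)}\sum_{\ell=0}^n\binom{n+1}{\ell}B_\ell\,\zeta(2q-1+\ell).
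\]
Then, as an identity between meromorphic functions on $\Re(q)>0$,
\[
E(iy,q)=\zeta(2q)\big(y^q+y^{-q}\big)-2\zeta(2q)\Big(\frac y{1+y^2}\Big)^q+2^{q+\frac12}\,\Gamma\Big(q+\frac12\Big)\sum_{n=0}^\infty(-1)^n b_{n,q}\,\Psi_n(y).
\]
Both series converge absolutely and uniformly for $y$ in compact subsets of $(0,\infty)$, the second one for every $q$ other than the poles $\frac12$ and $1$ of its coefficients.
\end{thma}

The other two theorems in the introduction of \cite{BI} then take a few lines each. The first is proved in Section \ref{sec-coeff}, with the normalizing constant made explicit.

\begin{thmb}
For $n\ge1$, the coefficients in \eqref{fourier} and those of Theorem A(i) are related by
\[
c_{n,q}=2\,(2\pi n)^{q-\frac12}\sum_{k=1}^\infty\frac{(-1)^k a_{2k,q}}{\Gamma(2k+2q)}\,(2\pi n)^{2k}.
\]
For $n\ge1$ and $\Re(q)>0$, the divisor function $\sigma_\alpha(n)=\sum_{d\mid n}d^\alpha$ satisfies
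\[
\sigma_{2q-1}(n)=n^{2q-1}\sum_{k=1}^\infty\frac{(-1)^k\tilde A_{2k,q}}{(2k)!}\,(2\pi n)^{2k},
\qquad
\tilde A_{k,q}:=\frac1{k+1}\sum_{\ell=2}^k\binom{k+1}\ell B_\ell\,\zeta(2q-1+\ell).
\]
\end{thmb}

The second is proved in Section \ref{sec-power}. There we also show that its analogue for cusp forms, a formal series in \cite{BI}, converges to the form.

\begin{thmc}
Let $\Re(q)>0$ and $q\ne1$. Uniformly for $y$ in compact subsets of $(0,\infty)$,
\begin{align*}
E(iy,q)={}&2\,\zeta(2q-1)\Big(\frac y{1+y^2}\Big)^q\left[{}_2F_1\Big(1,q;\frac32;\frac1{1+y^2}\Big)+{}_2F_1\Big(1,q;\frac32;\frac{y^2}{1+y^2}\Big)\right]\\
&+4\Big(\frac y{1+y^2}\Big)^q\sum_{s=1}^\infty2^s\,\frac{\Gamma(s+q)}{s!\,\Gamma(q)}\left(\sum_{k=1}^s\binom s{k-1}\frac{(-1)^kB_{s+k}}{2^k(s+k)}\,\zeta(2q-1+s+k)\right)\frac{1+y^{2s}}{(1+y^2)^s}.
\end{align*}
\end{thmc}

The only earlier proof of Theorem A that we know is the one in \cite{BI}. It passes from a Maass form to its period function by the correspondence of Lewis and Zagier \cite{Le,LZ}. The spectral theory of the Farey transfer operators \cite{BI0} turns the period function into an eigenfunction of an integral operator with a Bessel kernel. The form is recovered from that eigenfunction by a Hankel transform, which is defined by continuation in an auxiliary parameter and then evaluated term by term.

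None of these steps is needed here. Let $R_y(x)=\big(y/(x^2+y^2)\big)^q$ be the Poisson kernel at the point $iy$. The Legendre functions in Theorem A are, up to normalization, the Taylor coefficients of $R_y$ at $x=1$. It is therefore enough to write the form as
\begin{equation}\label{idea}
L[R_y+R_{1/y}]
\end{equation}
for some continuous linear functional $L$ on $C^2[0,1]$. For the Eisenstein series this is a regrouping of \eqref{eis} into trapezoidal sums. For a cusp form it comes from folding an integral over $(0,\infty)$ onto $(0,1)$, and we justify the folding by the Weierstrass approximation theorem.

Several of the ideas are borrowed. Helgason \cite{He} represented eigenfunctions of $\Delta$ as Poisson transforms of boundary distributions. The link between the automorphy of such a distribution and the period function appears formally in Lewis \cite[\S6]{Le}, and is developed in \cite{Br} and \cite[Chapter II, \S5]{LZ}. Our folding identity, Theorem \ref{fold}, is a version of this automorphy; our contribution is its direct proof and its use in \eqref{idea}. Integrating a trigonometric series twice is Riemann's device, and continuous primitives of automorphic distributions are studied in \cite{MS}. The first formula of Theorem B goes back to the interpolating function of \cite{Le} and \cite[Chapter II]{LZ}. Finally, the generating function of the Gegenbauer polynomials is used in \cite[Appendix B]{BI}, on a suggestion of Butler-Moore, to obtain the case $x=0$ of \eqref{taylor} below. The odd forms and the generalized period functions, which \cite{BI} treats outside Theorems A--C, are not considered here.

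\section{Notations and classical formulas}\label{sec-not}

Throughout, $\xi:=\Re(q)>0$. We write $(a)_n=\Gamma(a+n)/\Gamma(a)$ and
\[
\kappa:=2^{q-\frac12}\,\Gamma\Big(q+\frac12\Big),\qquad R_y(x):=\Big(\frac y{x^2+y^2}\Big)^q,\qquad(\II f)(x):=x^{-2q}f(1/x),
\]
so that $\II R_y=R_{1/y}$. Primes denote derivatives in $x$. A \emph{functional} is a continuous linear map $C^2[0,1]\to\C$. We use the following textbook facts.

\begin{itemize}
\item \emph{Gegenbauer polynomials} \cite[18.12.4 and 14.3.21]{NIST}. For $-1<t<1$ and $|z|<1$,
\begin{equation}\label{gegen}
(1-2tz+z^2)^{-q}=\sum_{n\ge0}C_n^{(q)}(t)\,z^n,\qquad
(1-t^2)^{\frac q2-\frac14}\,C_n^{(q)}(t)=\kappa\,\frac{(2q)_n}{n!}\,\PPP^{-q+\frac12}_{n+q-\frac12}(t).
\end{equation}
For $t=\cos\theta$ the generating function is $(1-ze^{i\theta})^{-q}(1-ze^{-i\theta})^{-q}$, whence $|C_n^{(q)}(t)|\le(2|q|)_n/n!$.

\item \emph{Basset's integral} \cite[10.32.11]{NIST}. For $n,y>0$, as an improper integral,
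\begin{equation}\label{basset}
y^{\frac12}K_{q-\frac12}(2\pi ny)=\pi^{-q}\,\Gamma(q)\,n^{\frac12-q}\int_0^\infty R_y(x)\cos(2\pi nx)\,dx.
\end{equation}

\item \emph{The trapezoidal rule} \cite[\S3.5(i) and \S2.10(i)]{NIST}. For $f\in C^2[0,1]$ and $m\ge1$ put
\[
T_m[f]:=\frac{f(0)+f(1)}2+\sum_{j=1}^{m-1}f\Big(\frac jm\Big),\qquad\tilde T_m[f]:=T_m[f]-m\int_0^1f\,dx.
\]
Then $|\tilde T_m[f]|\le\|f''\|_\infty/(12m)$. For a polynomial $f$, the Euler--Maclaurin formula is the finite sum
\begin{equation}\label{em}
\tilde T_m[f]=\sum_{\ell\ge2}\frac{B_\ell}{\ell!}\,m^{1-\ell}\Big(f^{(\ell-1)}(1)-f^{(\ell-1)}(0)\Big),
\end{equation}
in which the terms with odd $\ell$ vanish.
\end{itemize}

\section{From the Poisson kernel to the Legendre expansions}\label{sec-axis}

We begin with the reduction of Theorem A to \eqref{idea}.

\begin{proposition}\label{expand}
For every functional $L$,
\[
L[R_y+R_{1/y}]=\kappa\sum_{n=0}^\infty\frac{(2q)_n}{n!}\,L[(1-x)^n]\,\Psi_n(y),
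\]
absolutely and uniformly for $y$ in compact subsets of $(0,\infty)$.
\end{proposition}

\begin{proof}
Put $t=(1+y^2)^{-1/2}$ and $z=t(1-x)$. Then $1-2tz+z^2=t^2(x^2+y^2)$ and $1-t^2=y^2t^2$. So \eqref{gegen} gives, for $0\le x\le1$,
\begin{equation}\label{taylor}
R_y(x)=(yt^2)^q\sum_{n\ge0}t^nC_n^{(q)}(t)\,(1-x)^n
=\kappa\sum_{n\ge0}\frac{(2q)_n}{n!}\,y^{\frac12}\,t^{n+q+\frac12}\,\PPP^{-q+\frac12}_{n+q-\frac12}(t)\,(1-x)^n.
\end{equation}
The coefficient of $(1-x)^n$ has modulus at most $t^n(2|q|)_n/n!$, and $\|(1-x)^n\|_{C^2}=O(n^2)$. Since $t<1$, the series converges absolutely in $C^2[0,1]$, locally uniformly in $y$. Adding the same series with $1/y$ in place of $y$, we get
\[
R_y(x)+R_{1/y}(x)=\kappa\sum_{n\ge0}\frac{(2q)_n}{n!}\,\Psi_n(y)\,(1-x)^n,
\]
and we may apply $L$ term by term.
\end{proof}

\subsection{The case of even cusp forms}

Let $u$ be as in \eqref{fourier}. A cusp form is bounded and has a positive eigenvalue (see \cite{Iw}), so $\xi>0$. Integrating \eqref{fourier} against $\cos(2\pi nx)$ gives $|c_{n,q}\,y^{1/2}K_{q-1/2}(2\pi ny)|\le2\sup|u|$. The choice $y=y_0/n$, where $K_{q-1/2}(2\pi y_0)\ne0$, yields Hecke's bound $c_{n,q}=O(n^{1/2})$. Define
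\[
\gamma_n:=\pi^{-q}\,\Gamma(q)\,n^{\frac12-q}c_{n,q},\qquad W(x):=\sum_{n\ge1}\gamma_n\,\frac{1-\cos(2\pi nx)}{(2\pi n)^2}.
\]
The terms of this series are $O(n^{-1-\xi})$. Hence $W$ is continuous and $1$-periodic, with $W(0)=0$. Two integrations by parts, with no boundary terms, give
\[
\int_0^\infty R_y(x)\cos(2\pi nx)\,dx=\int_0^\infty R_y''(x)\,\frac{1-\cos(2\pi nx)}{(2\pi n)^2}\,dx.
\]
As $R_y''$ is integrable, we can sum over $n$, and \eqref{fourier} and \eqref{basset} become
\begin{equation}\label{poisson}
u(iy)=\int_0^\infty W\,R_y''\,dx.
\end{equation}
We now use the symmetry $u(iy)=u(i/y)$ to fold this integral onto the unit interval.

\begin{theorem}\label{fold}
Let $W:\R\to\C$ be continuous and $1$-periodic, with $W(0)=0$. If $\int_0^\infty WR_y''\,dx$ is invariant under $y\mapsto1/y$, then
\[
\int_0^1W\,f''\,dx=\int_1^\infty W\,(\II f)''\,dx\qquad\text{for all }f\in C^2[0,1].
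\]
\end{theorem}

\begin{proof}
Let $D[f]$ be the left side minus the right side. After the substitution $x\mapsto1/x$ in the second integral,
\begin{equation}\label{D}
D[f]=\int_0^1\omega\,f''\,dx-(4q+2)\int_0^1x^{2q}\,W(1/x)\,(xf'+qf)\,dx,\qquad\omega(x):=W(x)-x^{2q+2}\,W(1/x).
\end{equation}
Thus $D$ is a functional. Note that $\omega$ tends to $0$ at both ends of $(0,1)$. From the definition of $D$ we also have
\begin{equation}\label{anti}
D[h]=\int_0^\infty W\,h''\,dx\qquad\text{if }h\in C^2[0,\infty)\text{ and }\II h=-h.
\end{equation}
So the hypothesis says that $D[R_y-R_{1/y}]=0$ for all $y>0$.

\medskip\noindent
\emph{Step 1. $D[f]=0$ if $f$ has compact support in $(0,1)$.}
Put $v(x)=(1-x^2)/(1+x^2)$ and $\tau=v(y)\in(-1,1)$. From $2(x^2+y^2)=(1+x^2)(1+y^2)(1-\tau v)$ and $v(1/y)=-\tau$ we get
\[
R_y-R_{1/y}=\Big(\frac{2y}{1+y^2}\Big)^qR_1\,\Big((1-\tau v)^{-q}-(1+\tau v)^{-q}\Big)
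=2\Big(\frac{2y}{1+y^2}\Big)^q\sum_{k\text{ odd}}\frac{(q)_k}{k!}\,\tau^k\,R_1v^k.
\]
The series converges in $C^2[0,1]$, because $\|v^k\|_{C^2}=O(k^2)$. Applying $D$ gives a power series in $\tau$ which vanishes on $(-1,1)$. Since $(q)_k\ne0$, it follows that $D[R_1v^k]=0$ for all odd $k$.

Now $v$ is a diffeomorphism of $(0,1)$ onto itself. So if $f$ has compact support in $(0,1)$, then $f=R_1\cdot(\phi\circ v)$ for an odd function $\phi\in C^2[-1,1]$. By the Weierstrass theorem $\phi$ is a $C^2$ limit of odd polynomials, and therefore $D[f]=0$.

\medskip\noindent
\emph{Step 2. $D[f]=0$ if $f(1)=0$.}
Subtracting $f(0)R_1v$, on which $D$ vanishes, we may assume that $f(0)=0$ too. Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $0<\eps<\frac12$ put
\[
f_\eps(x):=\Big(\chi\Big(\frac x\eps\Big)+\chi\Big(\frac{1-x}\eps\Big)\Big)f(x).
\]
Then $D[f]=D[f_\eps]$ by Step 1. The function $f_\eps$ is supported in $[0,\eps]\cup[1-\eps,1]$. On this set $f=O(\eps)$, so $f_\eps$ and $f_\eps'$ are $O(1)$ and $f_\eps''=O(1/\eps)$, while $\omega=o(1)$ as $\eps\to0$. Hence $D[f_\eps]\to0$ by \eqref{D}, and $D[f]=0$.

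\medskip\noindent
\emph{Step 3. $D=0$.}
By Step 2 it is enough to find one function $g$ with $g(1)\ne0$ and $D[g]=0$. Take $g(x)=2x-1$. The function
\[
h(x):=(\II g)(x+1)=\frac{1-x}{(1+x)^{2q+1}}
\]
satisfies $\II h=-h$ and $h(1)=0$. Using in turn $g''=0$, the periodicity of $W$, \eqref{anti} and Step 2, we find
\[
-D[g]=\int_1^\infty W\,(\II g)''\,dx=\int_0^\infty W\,h''\,dx=D[h]=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Let $L_u[f]:=\int_0^1Wf''\,dx$. Split \eqref{poisson} at $x=1$ and apply Theorem \ref{fold} to $f=R_{1/y}$. This gives
\begin{equation}\label{rep-u}
u(iy)=L_u[R_y+R_{1/y}].
\end{equation}
Proposition \ref{expand} now gives the expansion, with
\begin{equation}\label{an}
a_{n,q}:=(-1)^n\,\kappa\,\frac{(2q)_n}{n!}\,L_u[(1-x)^n].
\end{equation}
Since $L_u$ vanishes on affine functions, $a_{0,q}=a_{1,q}=0$. Finally $|L_u[(1-x)^n]|\le n\|W\|_\infty$ and $(2q)_n/n!=O(n^{2\xi-1})$, so $a_{n,q}=O(n^{2\xi})$.
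\end{proof}

\begin{rem}
The three-term equation of Lewis \cite{Le}, which is an input in \cite{BI}, is here a by-product. For $z>0$ put $\psi(z)=\int_0^\infty W(x)\,\partial_x^2(x+z)^{-2q}\,dx$. Theorem \ref{fold} for $f(x)=(x+z)^{-2q}$ reads $\psi(z)-\psi(z+1)=z^{-2q}\,\psi(1+1/z)$.
\end{rem}

\subsection{The case of the Eisenstein series}

\begin{proof}[Proof of Theorem A(ii)]
Let first $\xi>1$. For $z=iy$ the general term of \eqref{eis} is even in $m$ and in $j$. It equals $m^{-2q}R_y(j/m)$ for $0\le j\le m$, and $j^{-2q}R_{1/y}(m/j)$ for $0\le m\le j$. We cut the lattice along the axes and the diagonals into eight sectors, and count a point on a cut with weight $\frac12$ in each adjacent sector. This gives
\begin{equation}\label{rep-E}
E(iy,q)=2\,L_q[R_y+R_{1/y}],
\end{equation}
where $L_q=\sum_{m\ge1}m^{-2q}\,T_m$, that is,
\begin{equation}\label{Lq}
L_q[f]=\zeta(2q-1)\int_0^1f\,dx+\tilde L_q[f],\qquad\tilde L_q[f]:=\sum_{m\ge1}m^{-2q}\,\tilde T_m[f].
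\end{equation}
The $m$-th term of the last series has modulus at most $m^{-2\xi-1}\|f''\|_\infty$. Hence $\tilde L_q$ is a functional for all $\xi>0$, and $\tilde L_q[R_y+R_{1/y}]$ is holomorphic in $q$ there, by locally uniform convergence. With $L_q$ defined by \eqref{Lq}, formula \eqref{rep-E} therefore gives the continuation of $E(iy,q)$ to $\xi>0$, with no pole other than $q=1$.

It remains to compute the moments. Summing \eqref{em} over $m$ we get, for a polynomial $f$,
\begin{equation}\label{em-q}
\tilde L_q[f]=\sum_{\ell\ge2}\frac{B_\ell}{\ell!}\,\zeta(2q-1+\ell)\Big(f^{(\ell-1)}(1)-f^{(\ell-1)}(0)\Big).
\end{equation}
Since the trapezoidal rule is invariant under $x\mapsto1-x$, it follows that
\begin{equation}\label{moments}
\tilde L_q[(1-x)^n]=\tilde L_q[x^n]=\frac1{n+1}\sum_{\ell=2}^n\binom{n+1}\ell B_\ell\,\zeta(2q-1+\ell)=\tilde A_{n,q}.
\end{equation}
For $q\ne\frac12,1$ consider the functional $M_q[f]:=L_q[f]+\frac12\zeta(2q)\big(f(1)-f(0)\big)$, and take $f=(1-x)^n$. The integral in \eqref{Lq} supplies the term $\ell=0$ missing from the sum in \eqref{moments}. The boundary values supply the term $\ell=1$ if $n\ge1$, and cancel if $n=0$. Thus
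\[
\frac{(2q)_n}{n!}\,M_q[(1-x)^n]=(-1)^n\,b_{n,q},\qquad n\ge0.
\]
In terms of $M_q$, formula \eqref{rep-E} is
\[
E(iy,q)=\zeta(2q)\big(y^q+y^{-q}\big)-2\zeta(2q)\Big(\frac y{1+y^2}\Big)^q+2\,M_q[R_y+R_{1/y}],
\]
and Proposition \ref{expand} completes the proof.
\end{proof}

\begin{rem}
The poles at $q=\frac12$ in Theorem A(ii) must cancel, since \eqref{Lq} has none. The residue at $q=1$ can also be read from \eqref{rep-E} and \eqref{Lq}. It is $\int_0^1(R_y+R_{1/y})\,dx$ at $q=1$, namely $\arctan(1/y)+\arctan y=\frac\pi2$.
\end{rem}

\section{From the functionals to the Fourier coefficients}\label{sec-coeff}

To prove Theorem B we apply $L_u$ and $\tilde L_q$ to the series
\begin{equation}\label{cos}
\cos(2\pi nx)=\sum_{k\ge0}\frac{(-1)^k(2\pi n)^{2k}}{(2k)!}\,(1-x)^{2k},\qquad n\ge1,
\end{equation}
which converges in $C^2[0,1]$. Both functionals vanish on the term $k=0$.

\subsection{Even cusp forms}

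Integrating by parts twice in each term of $W$, we get
\begin{equation}\label{Lu}
L_u[f]=\sum_{n\ge1}\gamma_n\int_0^1f(x)\cos(2\pi nx)\,dx.
\end{equation}
Hence $L_u[\cos(2\pi nx)]=\gamma_n/2$, and \eqref{cos} and \eqref{an} give
\[
\frac{\gamma_n}2=\frac{\Gamma(2q)}\kappa\sum_{k\ge1}\frac{(-1)^ka_{2k,q}}{\Gamma(2k+2q)}\,(2\pi n)^{2k}.
\]
By the duplication formula, $\Gamma(2q)/\kappa=(2\pi)^{q-\frac12}\,\pi^{-q}\,\Gamma(q)$. Inserting the definition of $\gamma_n$, we obtain the first formula of Theorem B.

\begin{rem}\label{same}
For $f(x)=e^{t(1-x)}$ with $t$ real, \eqref{Lu} and \eqref{an} give
\[
\sum_{k\ge1}\frac{(-1)^ka_{k,q}\,t^k}{\Gamma(k+2q)}=(e^t-1)\sum_{n\ge1}(2\pi n)^{\frac12-q}\,c_{n,q}\,\frac t{t^2+(2\pi n)^2}.
\]
The coefficients of Bonanno and Isola satisfy the same identity, up to a normalizing factor which they leave unspecified \cite[Section 4.1]{BI}. So \eqref{an} is the same sequence that they obtain from the Farey transfer operator.
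\end{rem}

\subsection{The divisor function}

We have $\tilde T_m[\cos(2\pi nx)]=\sum_{j=1}^m\cos(2\pi nj/m)$, which is $m$ if $m\mid n$ and $0$ otherwise. So for all $\xi>0$
\[
\tilde L_q[\cos(2\pi nx)]=\sum_{m\mid n}m^{1-2q}=n^{1-2q}\,\sigma_{2q-1}(n).
\]
Evaluating the left side by \eqref{cos} and \eqref{moments} gives the second formula of Theorem B. (For $\xi>1$ the same cosine sums occur in \cite[Section 4.2]{BI}, in a comparison with Ramanujan's expansion.)

\section{Power series expansions from the binomial theorem}\label{sec-power}

We now expand the kernel in powers of $1-x^2$ instead of $1-x$.

\begin{proposition}\label{binomial}
For every functional $L$,
\[
L[R_y+R_{1/y}]=\Big(\frac y{1+y^2}\Big)^q\sum_{s=0}^\infty\frac{(q)_s}{s!}\,L[(1-x^2)^s]\,\frac{1+y^{2s}}{(1+y^2)^s},
\]
absolutely and uniformly for $y$ in compact subsets of $(0,\infty)$.
\end{proposition}

\begin{proof}
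We have $R_y(x)=\big(\frac y{1+y^2}\big)^q\big(1-\frac{1-x^2}{1+y^2}\big)^{-q}$. Since $\|(1-x^2)^s\|_{C^2}=O(s^2)$, the binomial series of the last factor converges absolutely in $C^2[0,1]$, locally uniformly in $y$. Add the series for $1/y$ and apply $L$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By \eqref{rep-E}, it is enough to apply Proposition \ref{binomial} to each of the two terms of \eqref{Lq} and multiply by $2$. Since $\int_0^1(1-x^2)^s\,dx=s!/(\frac32)_s$, the first term gives the two hypergeometric functions.

For the second term, note that $\tilde L_q[1]=0$, and use \eqref{em-q} with $f=(1-x^2)^s$, $s\ge1$. Only even $\ell$ contribute, and for these $f^{(\ell-1)}(0)=0$ because $f$ is even. The derivatives at $1$ are read from
\[
f(1+t)=(-t)^s(2+t)^s=(-1)^s\sum_{k=1}^{s+1}\binom s{k-1}\,2^{s+1-k}\,t^{s+k-1}.
\]
If $\ell=s+k$ is even, then $k\le s$ and $(-1)^s=(-1)^k$. Therefore
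\[
\tilde L_q[(1-x^2)^s]=2^{s+1}\sum_{k=1}^s\binom s{k-1}\frac{(-1)^kB_{s+k}}{2^k(s+k)}\,\zeta(2q-1+s+k),
\]
which gives the series in the statement.
\end{proof}

\begin{rem}
For an even cusp form, apply Proposition \ref{binomial} to \eqref{rep-u}, and use $(1-x^2)^s=2^s\sum_{j}\binom sj(-\frac12)^j(1-x)^{s+j}$ together with \eqref{an}. The result is
\[
u(iy)=\frac1\kappa\Big(\frac y{1+y^2}\Big)^q\sum_{s=0}^\infty(-2)^s\,\frac{(q)_s}{s!}\left(\sum_{j=0}^s\binom sj\frac{(s+j)!}{2^j\,(2q)_{s+j}}\,a_{s+j,q}\right)\frac{1+y^{2s}}{(1+y^2)^s}.
\]
This is the formal series of \cite[Section 5]{BI}. It thus converges to $u(iy)$, absolutely and uniformly on compact subsets of $(0,\infty)$.
\end{rem}

\end{document}
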